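\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=32mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
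\numberwithin{equation}{section}

\title[Transport of currents by H\"older flows]{Sharp thresholds for the transport of currents\\ by H\"older flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Geometric Transport Equation for $k$-currents in $\R^d$ is governed by the flow of the driving field. Suppose that the field is $C^\alpha$ in space and has a $C^\gamma$ flow. Normal solutions are unique if $\alpha>(k+1)(1-\gamma)$. For volume-preserving flows, boundaryless solutions are also unique if $\alpha>(d-k-1)(1-\gamma)/\gamma$. These conditions are optimal for $1\le k\le d-1$, and they extend to currents of negative regularity, among which we also prove existence. As a consequence, scalar well-posedness does not imply well-posedness for currents: for every $\alpha<1$ there is a divergence-free $C^\alpha$ field in $\R^3$, with a unique trajectory through every point and a well-posed continuity equation, which generates a continuous magnetic field from zero.
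\end{abstract}

\maketitle

\section{Introduction}

Fix a vector field $b:[0,1]\times\R^d\to\R^d$ and put $b_t=b(t,\cdot)$. The motion of a family of $k$-currents along $b$ is described by the Geometric Transport Equation of Bonicatto, Del Nin and Rindler \cite{BDR},
\begin{equation}\label{GTE}
\frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0,\qquad \Lcal_bT:=-b\wedge\partial T-\partial(b\wedge T).\tag{GTE}
\end{equation}
For $k=0$ this is the continuity equation. For boundaryless $1$-currents in $\R^3$ it is the equation $\partial_tB=\curl(b\times B)$ that moves magnetic fields and dislocations.

Extending \cite{BDRLip}, Bonicatto and Del Nin \cite{BD} proved that \eqref{GTE} is well posed among normal currents when $b\in L^1_t\mathrm{Lip}_x$, and that the solution is the pushforward of the datum under the flow. They raise the general question of how much regularity, of the field and of the currents, is needed for well-posedness.

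In the scalar case a great deal is known below the Lipschitz class \cite{DL,A}. The guiding principle is that the PDE is as well posed as the ODE. This holds for nonnegative solutions, while signed measures need more \cite{AB,BG}; see \cite{CK,CHR} for recent thresholds for continuous fields. For $1\le k\le d-2$, the deterministic uniqueness and frozen-in theorems that we know of assume a Lipschitz field \cite{BDRLip,BD,Bo}, and dynamo-type solutions for rough fields are constructed in \cite{DFLM}. This leaves a basic question. \emph{If the flow is unique and the scalar equations are well posed, must currents follow the flow?}

We show that they need not, and we find exactly how much more is required. We say that $b$ has a \emph{$C^\gamma$ flow} if some flow $\Phi^s_t$ of $b$ is uniformly $\gamma$-H\"older in space; uniqueness of trajectories is not assumed. We denote by $\Nrm^\sigma_k$ the $k$-currents which, together with their boundaries, have mass $O(\eps^{-\sigma})$ after mollification at scale $\eps$. Thus $\Nrm^0_k$ is the space of normal currents. The positive results are as follows (Theorems \ref{thm:ex}, \ref{thm:uniq} and \ref{thm:dual}).

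\begin{theorem*}
Let $0\le\sigma<\alpha\le1$ and $0<\gamma\le1$. Let $b\in L^1([0,1];C^\alpha)$ have a $C^\gamma$ flow $\Phi$.
\begin{enumerate}[(1)]
\item Every solution of \eqref{GTE} in $\Nrm_k^\sigma$ is given by $T_t=(\Phi^0_t)_*T_0$, provided that
\begin{equation}\label{H}
\alpha-\sigma>(k+1)(1-\gamma).\tag{H}
\end{equation}
\item If $\Phi$ preserves volume, boundaryless solutions in $\Nrm_k^\sigma$ are also unique when
\begin{equation}\label{V}
\alpha-\sigma>(d-k-1)\frac{1-\gamma}{\gamma}.\tag{V}
\end{equation}
\item If $\bar T\in\Nrm_k^{\sigma_0}$ and $\sigma_0+k(1-\gamma)\le\gamma\sigma$, then $(\Phi^0_t)_*\bar T$ is a solution in $\Nrm^\sigma_k$.
\end{enumerate}
Equality is allowed in \eqref{H} and \eqref{V} if $\alpha<1$ and $b$ is little H\"older.
\end{theorem*}

Our main result is that these conditions cannot be improved (Theorem \ref{thm:non}).

\begin{theorem*}
Let $1\le k\le d-1$, $0\le\sigma<\alpha<1$ and $0<\gamma<1$. If the inequality in \eqref{H} is strictly reversed, there is a little H\"older field $b\in C([0,1];C^\alpha)$ with a $C^\gamma$ flow, and a boundaryless solution in $\Nrm_k^\sigma$ with $T_0=0$ and $T_1\neq0$. If \eqref{V} is strictly reversed as well, the flow can be taken volume preserving. For $\sigma=0$ the solution can be taken to consist of integral currents or, in the volume-preserving case, to be continuous in $(t,x)$.
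\end{theorem*}

In the little H\"older class the two theorems give necessary and sufficient conditions. For instance, incompressible $C^\alpha$ fields in $\R^3$ with a $C^\gamma$ flow transport magnetic fields uniquely exactly when
\[
\gamma(1+\alpha)\ge1 .
\]
This quantifies the observation of Eyink and Aluie \cite{EA} that Alfv\'en's theorem may fail when material loops become fractal. For trajectories and for the continuity equation, the weaker condition $\alpha+\gamma>1$ is enough. The gap between the two answers the question above (Corollary \ref{cor:main}).

\begin{corollary*}
Let $1\le k\le d-2$ and $0<\alpha<1$. There is a divergence-free field $b\in C([0,1];C^\alpha)$ with a unique trajectory through every point, for which the continuity equation is well posed among signed measures, and for which \eqref{GTE} has a nonzero continuous solution of dimension $k$ with zero initial datum.
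\end{corollary*}

The first theorem also gives something new for Lipschitz fields. Taking $\alpha=\gamma=1$, we obtain well-posedness in $\Nrm_k^\sigma$ for every $\sigma<1$, without using the decomposability bundle. The datum $e_2\delta_0$ of the counterexample in \cite[Section 6]{BD} lies in $\Nrm^1_1$, exactly at the end of this range. We stress that the regularity of the flow is a hypothesis, which a general $C^\alpha$ field need not satisfy. We also leave open the equality case for fields that are not little H\"older.

The positive results rest on known tools. These are commutator estimates in the spirit of \cite{CET}, the mollification along a coarse flow of Isett \cite{I}, and Young-type integration of H\"older forms \cite{Y}. Pushforwards of currents under H\"older maps, and fractional classes close to $\Nrm_k^\sigma$, are due to Z\"ust \cite{Z1,Z2}. Condition \eqref{H} comes from pulling back test forms. Condition \eqref{V} comes from viewing them as currents of complementary dimension and pushing them forward.

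The counterexample uses the following idea. To create the boundary of a piece of $(k+1)$-plane, cut the piece into parts, shrink a part by a factor $L$, create the boundary of the shrunken part, and expand it again. The inner task has the same form as the original one, but the total area is $L^{k+1}$ times smaller, so the error disappears on iteration. Since the parts are cut more finely at every level, the flow never identifies two points. Self-similar constructions in transport theory go back to \cite{D,ACM}, and the baker's map that we use for shrinking is familiar from dynamo theory \cite{FO}. The accumulation of a change on a null set of times is reminiscent of Whitney's example \cite{W} and of the Flat Mountain of \cite{BDR}.

\smallskip
Section \ref{sec:pre} fixes the classes of currents, solutions and flows. Section \ref{sec:push} treats the pushforward under H\"older maps. Existence is proved in Section \ref{sec:ex} and uniqueness in Section \ref{sec:un}. Section \ref{sec:non} contains the counterexamples.

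\section{Preliminaries and notation}\label{sec:pre}

We follow \cite{F} for currents. We write $\Dscr^k$ for the smooth compactly supported $k$-forms, $\Mbf$ for the mass and $i_b$ for contraction, so that $\langle b\wedge T,\omega\rangle=\langle T,i_b\omega\rangle$. We fix an even mollifier $\rho\geq 0$ supported in the unit ball. Given $\alpha\in(0,1]$, we put
\[
|f|_\eps:=\|f\|_\infty+\eps^\alpha[f]_\alpha ,
\]
where $[f]_\alpha$ is the H\"older seminorm. This norm is submultiplicative up to a constant, and $|f|_\eps\le 3\|f\|_\infty+\eps\|Df\|_\infty$.

\subsection{Currents of negative regularity}

\begin{definition}
For $\sigma\ge0$, $\Nrm_k^\sigma$ is the space of $k$-currents $T$ in $\R^d$ such that
\[
\|T\|_\sigma:=\sup_{0<\eps\le1}\eps^\sigma\big(\Mbf(T*\rho_\eps)+\Mbf(\partial T*\rho_\eps)\big)<\infty .
\]
\end{definition}

This norm is weakly$^*$ lower semicontinuous, and $\|\partial T\|_\sigma\le\|T\|_\sigma$.

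\begin{lemma}\label{lem:pair}
Let $0\le\sigma<\alpha\le 1$ and $T\in\Nrm_k^\sigma$. For every compactly supported $C^\alpha$ form $\eta$, the limit $\langle T,\eta\rangle:=\lim_{h\to0}\langle T,\eta*\rho_h*\rho_h\rangle$ exists, and
\begin{equation}\label{eq:pair}
|\langle T,\eta\rangle|\le C\|T\|_\sigma\,\eps^{-\sigma}|\eta|_\eps\qquad\text{for }0<\eps\le1 .
\end{equation}
The pairing is continuous along weakly$^*$ convergent sequences that are bounded in $\Nrm^\sigma_k$.
\end{lemma}

\begin{proof}
Put $\eta_h=\eta*\rho_h*\rho_h$. Then $|\langle T,\eta_\eps\rangle|\le C\|T\|_\sigma\eps^{-\sigma}\|\eta\|_\infty$. For $h/2\le h'\le h$ we have
\[
\eta_{h'}-\eta_h=(\rho_{h'}+\rho_h)*(\eta*\rho_{h'}-\eta*\rho_h),
\]
so $|\langle T,\eta_{h'}-\eta_h\rangle|\le C\|T\|_\sigma h^{\alpha-\sigma}[\eta]_\alpha$. Summing over dyadic scales gives the limit and \eqref{eq:pair}. For the last claim, apply \eqref{eq:pair} with $\eps=h$ to $\eta-\eta*\rho_h$. It gives an error $O(h^{\alpha-\sigma})$, uniformly along the sequence.
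\end{proof}

\subsection{Solutions and flows}

Let $b\in L^1([0,1];C^\alpha)$, where $C^\alpha$ denotes the bounded $\alpha$-H\"older fields, and let $\sigma<\alpha$.

\begin{definition}
A \emph{solution in $\Nrm^\sigma_k$} is a weakly$^*$ continuous family $(T_t)_{t\in[0,1]}$ with $\sup_t\|T_t\|_\sigma<\infty$ such that, for all $\omega\in\Dscr^k$ and $t_0<t_1$,
\begin{equation}\label{eq:weak}
\langle T_{t_1}-T_{t_0},\omega\rangle=\int_{t_0}^{t_1}\langle T_t,i_{b_t}d\omega\rangle+\langle\partial T_t,i_{b_t}\omega\rangle\,\dd t .
\end{equation}
\end{definition}

For $\sigma=0$ this is the weak formulation of \cite{BD}, written for the continuous representative. As usual, \eqref{eq:weak} extends to forms $\omega_t$ that are supported in a fixed compact set and are Lipschitz in $t$ with values in every $C^j$. For these,
\begin{equation}\label{eq:weakt}
\frac{\dd}{\dd t}\langle T_t,\omega_t\rangle=\langle T_t,\partial_t\omega_t+i_{b_t}d\omega_t\rangle+\langle\partial T_t,i_{b_t}\omega_t\rangle\qquad\text{for a.e. }t .
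\end{equation}

\begin{definition}
A \emph{$C^\gamma$ flow} of $b$ is a continuous map $(s,t,x)\mapsto\Phi^s_t(x)$, with $s,t\in[0,1]$, such that
\[
\Phi^s_t(x)=x+\int_s^tb_r(\Phi^s_r(x))\,\dd r,\qquad \Phi^s_t\circ\Phi^r_s=\Phi^r_t,
\]
and $|\Phi^s_t(x)-\Phi^s_t(x')|\le C|x-x'|^\gamma$ whenever $|x-x'|\le1$.
\end{definition}

Let $\varkappa_t(r)$ be the supremum of $|b_t(x)-b_t(x')|/|x-x'|^\alpha$ over $0<|x-x'|\le r$. We call $b$ \emph{little H\"older} if $\varkappa_t(r)\to0$ as $r\to0$ for a.e. $t$. In that case we can choose $r_i\downarrow0$ so that $\sum_i2^i\varkappa_t(r_i)$ is integrable.

The notions above are invariant under changes of time. We reparametrize by the normalized primitive of $1+\|b_t\|_{C^\alpha}$, adding the series just mentioned in the little H\"older case. In Sections \ref{sec:ex} and \ref{sec:un} we may therefore assume that $\sup_t\|b_t\|_{C^\alpha}<\infty$. Then
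\[
\varkappa(r):=r+\sup_t\varkappa_t(r)
\]
is locally bounded, and it tends to $0$ with $r$ if $b$ is little H\"older. Moreover,
\begin{equation}\label{eq:moll}
|b_t-b_t*\rho_\eps|_\eps+\eps\|D(b_t*\rho_\eps)\|_\infty+\eps^2\|D^2(b_t*\rho_\eps)\|_\infty\le C\varkappa(\eps)\eps^\alpha .
\end{equation}

\section{The pushforward under H\"older maps}\label{sec:push}

Let $g:\R^d\to\R^d$ be smooth with $g-\id$ bounded, let $r:\R^d\to\R^d$, and let $\zeta$ be a $j$-form. Define a $(j-1)$-form, equal to zero if $j=0$, by
\[
\langle v_2\wedge\dots\wedge v_j,g^\sharp_r\zeta(x)\rangle:=\langle r(x)\wedge Dg(x)v_2\wedge\dots\wedge Dg(x)v_j,\zeta(g(x))\rangle .
\]
For a vector field $v$ and a family of maps $g_t$ we have
\begin{equation}\label{eq:cartan}
i_v(g^*\zeta)=g^\sharp_{Dg\,v}\zeta,\qquad g^*(i_v\zeta)=g^\sharp_{v\circ g}\zeta,\qquad
\partial_t(g_t^*\zeta)=(g_t)^\sharp_{\dot g_t}d\zeta+d\big((g_t)^\sharp_{\dot g_t}\zeta\big).
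\end{equation}
The last identity is the homotopy formula. For a $k$-current $T$ and $\omega\in\Dscr^k$ we put
\[
\Rcal(T,g,r;\omega):=\langle T,g^\sharp_rd\omega\rangle+\langle\partial T,g^\sharp_r\omega\rangle .
\]
This expression is linear in $r$, and $\frac{\dd}{\dd t}\langle T,g_t^*\omega\rangle=\Rcal(T,g_t,\dot g_t;\omega)$.

\begin{lemma}\label{lem:basic}
Let $T\in\Nrm_k^\sigma$ with $\sigma<\alpha$, and let $0<\eps\le1$. If $\|Dg\|_\infty+\eps\|D^2g\|_\infty\le C_0\eps^{\gamma-1}$, then
\begin{align}
|\langle T,g^*\omega\rangle|&\le C\|T\|_\sigma\,\eps^{-\sigma-k(1-\gamma)}\big(\|\omega\|_\infty+\eps^\gamma\|\omega\|_{C^1}\big),\label{eq:b1}\\
|\Rcal(T,g,r;\omega)|&\le C\|T\|_\sigma\,\eps^{-\sigma-k(1-\gamma)}\,|r|_\eps\big(\|\omega\|_{C^1}+\eps^\gamma\|\omega\|_{C^2}\big).\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
We have $|Dg|_\eps\le C\eps^{\gamma-1}$ and $|\zeta\circ g|_\eps\le C(\|\zeta\|_\infty+\eps^\gamma\|D\zeta\|_\infty)$ for every form $\zeta$. Each of $g^*\omega$, $g_r^\sharp d\omega$ and $g_r^\sharp\omega$ contains at most $k$ factors $Dg$. Apply \eqref{eq:pair}.
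\end{proof}

Now let $f-\id$ be bounded and $\gamma$-H\"older. We call a smooth map $g$ an \emph{$\eps$-approximation} of $f$ if
\[
\|g-f\|_\infty+\eps\|Dg\|_\infty+\eps^2\|D^2g\|_\infty\le C_0\eps^\gamma ,
\]
where $C_0$ does not depend on $\eps$. An example is $f*\rho_\eps$.

\begin{proposition}\label{prop:push}
Let $T\in\Nrm_k^\sigma$ and suppose that $\sigma':=(\sigma+k(1-\gamma))/\gamma<1$. If $g_\eps$ are $\eps$-approximations of $f$, the weak$^*$ limit $f_*T:=\lim_{\eps\to0}(g_\eps)_*T$ exists and does not depend on their choice. Moreover
\[
\|(f*\rho_\eps)_*T\|_{\sigma'}\le C\|T\|_\sigma\quad\text{for }0<\eps\le 1,\qquad\text{and hence}\qquad \|f_*T\|_{\sigma'}\le C\|T\|_\sigma .
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:basic} with $\alpha=1$. If $g$ and $g'$ are $\eps$-approximations, then $|g'-g|_\eps\le C\eps^\gamma$. Applying \eqref{eq:b2} along the segment from $g$ to $g'$ gives
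\begin{equation}\label{eq:cauchy}
|\langle g_*T-g'_*T,\omega\rangle|\le C\|T\|_\sigma\,\eps^{\gamma(1-\sigma')}\big(\|\omega\|_{C^1}+\eps^\gamma\|\omega\|_{C^2}\big).
\end{equation}
Summation over dyadic scales proves the first claim.

For the second, let $\omega=\phi*\rho_\delta$ with $\phi\in\Dscr^k$ and $\|\phi\|_\infty\le1$, and put $\eps_0=\delta^{1/\gamma}$. If $\eps\ge\eps_0$, the map $f*\rho_\eps$ satisfies the hypothesis of Lemma \ref{lem:basic} at scale $\eps_0$. So \eqref{eq:b1} gives
\[
|\langle(f*\rho_\eps)_*T,\omega\rangle|\le C\|T\|_\sigma\delta^{-\sigma'} .
\]
If $\eps<\eps_0$, we add \eqref{eq:cauchy} over the dyadic scales between $\eps$ and $\eps_0$. This contributes at most $C\|T\|_\sigma\eps_0^{\gamma(1-\sigma')}\delta^{-1}=C\|T\|_\sigma\delta^{-\sigma'}$. The same argument applies to $\partial T$, since smooth pushforwards commute with $\partial$.
\end{proof}

For a measure $T$, the current $f_*T$ is the usual image measure. For a normal current and a Lipschitz map, it is the pushforward of \cite[4.1.14]{F}.

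\section{Existence}\label{sec:ex}

\begin{theorem}[Existence]\label{thm:ex}
Let $b\in L^1([0,1];C^\alpha)$ have a $C^\gamma$ flow $\Phi$. Let $\bar T\in\Nrm_k^{\sigma_0}$ and suppose that $\sigma:=(\sigma_0+k(1-\gamma))/\gamma<\alpha$. Then $T_t=(\Phi^0_t)_*\bar T$ is a solution in $\Nrm_k^\sigma$ with $T_0=\bar T$.
\end{theorem}

\begin{proof}
Put $g_t=\Phi^0_t*\rho_\eps$, $\delta=\eps^\gamma$, $b^\delta_t=b_t*\rho_\delta$ and $T^\eps_t=(g_t)_*\bar T$. Consider
\[
r_t:=\dot g_t-b_t^\delta\circ g_t=(b_t\circ\Phi^0_t)*\rho_\eps-b_t^\delta\circ g_t .
\]
On a ball of radius $\eps$, the map $\Phi^0_t$ oscillates by at most $C\delta$. Hence $\|r_t\|_\infty+\eps\|Dr_t\|_\infty\le C\delta^\alpha$. By \eqref{eq:cartan},
\[
\frac{\dd}{\dd t}\langle T^\eps_t,\omega\rangle=\langle T^\eps_t,i_{b_t^\delta}d\omega\rangle+\langle\partial T^\eps_t,i_{b_t^\delta}\omega\rangle+\Rcal(\bar T,g_t,r_t;\omega).
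\]
By \eqref{eq:b2}, the last term is $O(\delta^{\alpha-\sigma})$. By Proposition \ref{prop:push}, the currents $T^\eps_t$ are bounded in $\Nrm_k^\sigma$ and converge weakly$^*$ to $T_t$. By \eqref{eq:pair} and \eqref{eq:moll}, replacing $b^\delta$ with $b$ costs another $O(\delta^{\alpha-\sigma})$. We integrate in time and let $\eps\to0$, using the last claim of Lemma \ref{lem:pair} and dominated convergence. This gives \eqref{eq:weak}, which also implies weak$^*$ continuity. Finally $g_0=\id$, so $T_0=\bar T$.
\end{proof}

\section{Uniqueness}\label{sec:un}

Throughout this section $0\le\sigma<\alpha\le1$, and $b\in L^1([0,1];C^\alpha)$ has a $C^\gamma$ flow $\Phi$. If $\alpha<1$ and $b$ is little H\"older, we allow equality in \eqref{H} and \eqref{V}.

\begin{theorem}[Uniqueness]\label{thm:uniq}
If \eqref{H} holds, every solution in $\Nrm_k^\sigma$ satisfies $T_t=(\Phi^0_t)_*T_0$ for all $t\in[0,1]$.
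\end{theorem}

\begin{proof}
The hypothesis gives $\sigma+(k+1)(1-\gamma)<1$, so Proposition \ref{prop:push} applies. Fix $t_1\in(0,1]$. We set $b_t=0$ for $t>t_1$ and freeze the flow accordingly. Then $G_t:=\Phi^t_{t_1}$ is defined for all $t\ge0$, equals the identity for $t\ge t_1$, and satisfies $G_s\circ\Phi^t_s=G_t$.

\emph{Step 1: the coarse flow.} Let $\Psi^t_s$ be the flow of $b^\eps_t:=b_t*\rho_\eps$, and put $\tau=\eps^{1-\alpha}/\varkappa(\eps)$. By \eqref{eq:moll},
\[
|b_t-b^\eps_t|_\eps\le C\eps/\tau,\qquad \|Db^\eps_t\|_\infty\le C/\tau,\qquad \|D^2b_t^\eps\|_\infty\le C/(\eps\tau).
\]
For $t\le s\le t+\tau$, Gronwall's lemma therefore gives
\[
\|\Psi^t_s-\Phi^t_s\|_\infty\le C\eps,\qquad\|D\Psi^t_s\|_\infty\le C,\qquad\|D^2\Psi^t_s\|_\infty\le C/\eps .
\]
It follows that $g_{t,s}:=(G_s*\rho_\eps)\circ\Psi^t_s$ is an $\eps$-approximation of $G_t$, uniformly in such $t$ and $s$.

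\emph{Step 2: an approximate first integral.} Define
\[
g_t:=\frac1\tau\int_t^{t+\tau}g_{t,s}\,\dd s .
\]
This is again an $\eps$-approximation of $G_t$. It is Lipschitz in $t$ with values in every $C^j$, and $g_{t_1}=\id$. Since $(\partial_t+b^\eps_t\cdot\nabla)\Psi^t_s=0$, we have
\[
r_t:=\dot g_t+Dg_t\,b_t=\frac{g_{t,t+\tau}-g_{t,t}}{\tau}+Dg_t\,(b_t-b_t^\eps).
\]
Both $g_{t,t+\tau}$ and $g_{t,t}$ approximate $G_t$. Hence
\[
|r_t|_\eps\le C\eps^\gamma/\tau=C\varkappa(\eps)\eps^{\alpha+\gamma-1}.
\]

\emph{Step 3: conclusion.} We use $\omega_t=g_t^*\omega$ in \eqref{eq:weakt}. By \eqref{eq:cartan} and \eqref{eq:b2},
\[
\big|\langle T_{t_1}-(g_0)_*T_0,\omega\rangle\big|=\Big|\int_0^{t_1}\Rcal(T_t,g_t,r_t;\omega)\,\dd t\Big|\le C\varkappa(\eps)\,\eps^{\alpha-\sigma-(k+1)(1-\gamma)} .
\]
The right-hand side tends to zero, while $(g_0)_*T_0$ tends to $(\Phi^0_{t_1})_*T_0$.
\end{proof}

\begin{theorem}[Uniqueness for volume-preserving flows]\label{thm:dual}
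Let $0\le k\le d-1$. Suppose that the maps $\Phi^s_t$ preserve Lebesgue measure and that \eqref{V} holds. Then every solution in $\Nrm_k^\sigma$ with $\partial T_t=0$ for all $t$ and $T_0=0$ vanishes identically.
\end{theorem}

\begin{proof}
\emph{Step 1: forms as currents.} To a $k$-form $\omega$ we associate the $(d-k)$-current $\widehat\omega$ given by $\langle\widehat\omega,\eta\rangle=\int\omega\wedge\eta$. This identifies $k$-forms pointwise with $(d-k)$-vector fields. Integration by parts gives $\partial\widehat\omega=(-1)^{k+1}\widehat{d\omega}$, so boundaries correspond to exact forms. For a $(d-k)$-form $\eta$ we have $i_b(d\omega\wedge\eta)=0$, and therefore
\begin{equation}\label{eq:hodge}
\widehat{i_bd\omega}=-b\wedge\partial\widehat\omega .
\end{equation}

\emph{Step 2: the test forms.} Fix $t_1$ and $\omega\in\Dscr^k$. Put $e=d-k-1$, $X_t=\Phi^{t_1}_t$, $g_t=X_t*\rho_\eps$ and $\delta=\eps^\gamma$. Define smooth forms $\omega_t$, supported in a fixed compact set, by
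\[
\widehat{\omega_t}=\big((g_t)_*\widehat\omega\big)*\rho_\delta .
\]
Then $\omega_{t_1}=\omega*\rho_\delta$. Let $S$ be the $e$-vector field representing $\partial\widehat\omega$, and let $\xi_t(a)$ be the image of $S(a)$ under $Dg_t(a)$. We have $|\xi_t|\le C\eps^{-e(1-\gamma)}$ and
\[
\partial\widehat{\omega_t}(x)=\int\rho_\delta(x-g_t(a))\,\xi_t(a)\,\dd a .
\]
By the homotopy formula, $\partial_t\widehat{\omega_t}$ equals
\[
\int\rho_\delta(x-g_t(a))\,\dot g_t(a)\wedge\xi_t(a)\,\dd a
\]
plus the boundary of a smooth compactly supported current. By \eqref{eq:hodge}, the form $\partial_t\omega_t+i_{b_t}d\omega_t$ thus agrees, up to the differential of a test form, with the form $\eta_t$ given by
\[
\widehat{\eta_t}(x)=\int\rho_\delta(x-g_t(a))\,\big(\dot g_t(a)-b_t^\delta(x)\big)\wedge\xi_t(a)\,\dd a-(b_t-b^\delta_t)\wedge\partial\widehat{\omega_t}(x),
\]
where $b_t^\delta=b_t*\rho_\delta$.

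\emph{Step 3: the estimate.} Suppose that $|x-g_t(a)|\le\delta$. Then $|x-X_t(a')|\le C\delta$ whenever $|a'-a|\le\eps$. This has two consequences. First, since $\dot g_t=(b_t\circ X_t)*\rho_\eps$, we get
\[
|\dot g_t(a)-b_t^\delta(x)|\le C\varkappa(C\delta)\delta^\alpha .
\]
Second, since $X_t$ preserves measure, the set of such $a$ has measure at most $C\delta^d$. A derivative in $x$ of either integral above costs a factor $C/\delta$. Together with \eqref{eq:moll}, this yields
\[
|\eta_t|_\delta\le C\varkappa(C\delta)\,\delta^\alpha\eps^{-e(1-\gamma)} .
\]
Since $\partial T_t=0$ and $T_0=0$, formulas \eqref{eq:weakt} and \eqref{eq:pair} give
\[
|\langle T_{t_1},\omega*\rho_\delta\rangle|=\Big|\int_0^{t_1}\langle T_t,\eta_t\rangle\,\dd t\Big|\le C\varkappa(C\delta)\,\delta^{\alpha-\sigma-e(1-\gamma)/\gamma}.
\]
Letting $\eps\to0$, we obtain $T_{t_1}=0$.
\end{proof}

\section{On non-uniqueness below the thresholds}\label{sec:non}

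We put $m=k+1$ and $e=d-m$, and write $x=(y,z)\in\R^m\times\R^e$. A current is \emph{horizontal} if its orienting multivector involves only the $y$-directions. For $u\in C_c^\infty(\R^d)$, we write $[u]$ for the horizontal $m$-current with density $u\,e_1\wedge\dots\wedge e_m$.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Let $1\le k\le d-1$, $0\le\sigma<\alpha<1$ and $0<\gamma<1$, and suppose that
\begin{equation}\label{eq:below1}
\alpha-\sigma<m(1-\gamma).
\end{equation}
There is a compactly supported field $b\in C([0,1];C^\alpha)$, with every $b_t$ smooth, that has a $C^\gamma$ flow with $\Phi^0_1=\id$ and admits a boundaryless solution in $\Nrm_k^\sigma$ with $T_0=0$ and $T_1=\partial U$. Here $U$ is the oriented cube $[0,1]^m\times\{0\}$. Moreover:
\begin{enumerate}[(i)]
\item If $\sigma=0$, every $T_t$ is integral, and $b\in L^\infty([0,1];W^{1,p})$ for $p=(d-k)/(1-\alpha)$.
\item If in addition to \eqref{eq:below1} we have
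\begin{equation}\label{eq:below2}
\alpha-\sigma<e(1-\gamma)/\gamma ,
\end{equation}
then $b$ can be chosen divergence free, with a volume-preserving flow.
\item If \eqref{eq:below1} and \eqref{eq:below2} hold with $\sigma=0$, we may instead take $U=[u]$ for any $u\in C_c^\infty(\R^d)$. There is then a divergence-free field as in the main statement, with a volume-preserving flow, for which the solution has a compactly supported density that is continuous in $(t,x)$.
\end{enumerate}
\end{theorem}

\subsection{The building block}

Let $L\ge2$ and $E\ge1$ be integers. In the \emph{compressible case} we take $E=1$. In the \emph{incompressible case}, where $e\ge1$, we take $E^e=L^m$. Put
\[
A(y,z):=(y/L,Ez).
\]
For $p=(p',p'')\in\Z^m\times\Z^e$, the \emph{tile} $S_p$ is the box
\[
S_p:=(p',p''/E)+[-1,1]^m\times[-1/E,1/E]^e ,
\]
and $2S_p$ is the concentric box twice as large. For $q=(q',q'')\in\Z^m\times\Z^e$ and $\nu\in\{0,\dots,4\}^e$, the \emph{stack} $(q,\nu)$ consists of the $E^e$ tiles with
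\[
p'=q',\qquad p''\in5Eq''+\nu+5\{0,\dots,E-1\}^e .
\]
Each tile belongs to exactly one stack, and the doubled tiles of a stack are pairwise disjoint. The \emph{cell} of the stack is the cube $(q',5q'')+(-40,40)^d$.

The \emph{colour} of a stack, and of its tiles, is the pair $(q\bmod80,\nu)$. Distinct stacks of the same colour have disjoint cells. The number of colours is $N=5^e80^d$. It is essential that $N$ does not depend on $L$.

\begin{lemma}\label{lem:block}
For each stack there is a smooth vector field, compactly supported in $(0,1)\times(\text{cell})$ and divergence free in the incompressible case, whose time-one map has the following properties. On each doubled tile of the stack it equals $A$ plus a translation, and it sends the centre of the tile to a point of $L^{-1}\Z^m\times\R^e$. The fields of different stacks can be chosen to be translates of one another.
\end{lemma}

\begin{proof}
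It is enough to treat $q=0$ and $\nu=0$. In the compressible case there is a single tile, and we cut off the linear field $(-y\log L,0)$.

In the incompressible case there are $L^m$ tiles. Assign to them, bijectively, the points $y_p\in20e_1+5L^{-1}\{0,\dots,L-1\}^m$. We move the doubled tiles one at a time, in five stages:
\begin{enumerate}[(1)]
\item translate the box by $20e_1$;
\item translate it in the $z$-directions until its centre is $20e_1$;
\item apply $A^h$, $0\le h\le1$, about its centre;
\item translate it in the $y$-directions until its centre is $(y_p,0)$;
\item translate it by $20e_{m+1}$.
\end{enumerate}
In the first stage the box avoids the unmoved boxes, because their $z$-projections are disjoint from its own. In the last stage it avoids the stored boxes, because their $y$-projections are disjoint from its own. In all other cases it is far from the other boxes, and it always stays inside the cell.

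Each stage is generated by an affine divergence-free field. We write this field as $\dive\Omega$, with $\Omega$ a smooth antisymmetric matrix field, and replace it by $\dive(\chi\Omega)$. Here the smooth cutoff $\chi(t,x)$ equals $1$ near the moving box and vanishes near the other boxes and near the boundary of the cell. Finally we reparametrize time so that the field vanishes near the ends of each stage.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}}

We use the compressible block for the main statement and the incompressible block for (ii) and (iii).

\emph{Step 1: parameters.} By \eqref{eq:below1} we can choose $\theta$ with $(\alpha-\sigma)/m<\theta<1-\gamma$. In the incompressible case, \eqref{eq:below2} allows us to require also that $\theta m/e<(1-\gamma)/\gamma$. Let $L$ be large; in the incompressible case we take it to be an $e$-th power. Put
\[
n=\lceil L^{(1-\theta)/\theta}\rceil,\qquad\lambda=nL,\qquad R=\Big\lfloor\frac{\lambda^{1-\alpha}}{4N}\Big\rfloor,\qquad\mu=\frac{\lambda}{RL^m}.
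\]
As $L\to\infty$ we have $L=\lambda^{\theta+o(1)}$ and $\mu=\lambda^{\alpha-m\theta+o(1)}$. Since $k\ge1$, we can fix $L$ so large that $n>80$, $R\ge1$ and
\begin{equation}\label{eq:par}
L\le\lambda^{1-\gamma},\qquad E\le\lambda^{(1-\gamma)/\gamma},\qquad3RN<\lambda^{1-\alpha},\qquad\bar\mu:=\mu+\lambda^{-k}<\lambda^\sigma .
\end{equation}
From now on, constants $C$ may depend on all these parameters and on $U$, but not on the level of the construction. Tiles, stacks and cells \emph{of level $j\ge1$} are those above, dilated by $\ell_j:=L\lambda^{-j}$.

\emph{Step 2: the recursion.} A \emph{letter} is a pair $(r,c)$, where $r\in\{1,\dots,R\}$ and $c$ is a colour. We fix an order on the $RN$ letters. For a word $w$ of length $j$, we write $w|i$ for its first $i$ letters and $w'=w|(j-1)$ for its parent.

We define horizontal $m$-currents $U_w$ and open sets $O_w$, starting from $U_\emptyset=U$ and $O_\emptyset=\R^d$. Given $U_{w'}$, we split it among the children of $w'$ as
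\[
U_{w'}=\sum_wV_w,\qquad \Mbf(U_{w'})=\sum_w\Mbf(V_w).
\]
If the last letter of $w$ is $(r,c)$, then $V_w$ is supported in $\spt U_{w'}$ and in the level-$j$ tiles of colour $c$. The two splittings that we use are described below.

Call a level-$j$ tile of colour $c$ \emph{active} if it meets $\spt V_w$. Let $(F^h_w)_{h\in[0,1]}$ be the isotopy of Lemma \ref{lem:block}, dilated by $\ell_j$ and performed simultaneously in the cells of all stacks that contain an active tile. Put
\[
F_w:=F_w^1,\qquad U_w:=(F_w)_*V_w,\qquad O_w:=\bigcup_{S\text{ active}}F_w\big(\operatorname{int}(2S)\big).
\]
Since $A$ shrinks horizontal $m$-vectors by the factor $L^{-m}$,
\begin{equation}\label{eq:error}
\sum_{|w|=j}\Mbf(U_w)=L^{-mj}\Mbf(U).
\end{equation}
In the maximum norm, $\spt U_{w'}$ lies at distance at least $\ell_{j-1}/L=n\ell_j$ from the complement of $O_{w'}$. The cells used by $w$ have side $80\ell_j$ and meet $\spt U_{w'}$. Therefore
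\begin{equation}\label{eq:nest}
\text{the closed cells used by $w$ lie in }O_{w'},\qquad\text{and in particular }O_w\subset O_{w'}.
\end{equation}

In what follows, $\Sigma$ denotes any partial sum of the currents $V_w$ over the children of a word of length $j-1$.

\emph{The cubical splitting} is used when $U$ is the cube. Put $P=\lceil n^m/R\rceil$, so that $P\lambda^{-k}\le\bar\mu$. Inductively, $U_{w'}$ is a sum of at most $P^{j-1}$ positively oriented horizontal cubes of side $\lambda^{-(j-1)}=n\ell_j$, whose vertices have $y$-coordinates in $\ell_j\Z^m$.

Divide each of these cubes into $n^m$ cubes of side $\ell_j$, and distribute them into $R$ batches of at most $P$ cubes. Assign the small cube $\ell_j(p'+[0,1]^m)\times\{z\}$ to the level-$j$ tile of index $(p',\lfloor Ez/\ell_j\rfloor)$, which contains it. Let $V_w$ be the sum of the small cubes that lie in a batch numbered $r$ and are assigned to a tile of colour $c$. By Lemma \ref{lem:block}, $U_w$ again has the stated form. Counting cubes, we get
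\begin{equation}\label{eq:cub}
\Mbf(\partial\Sigma)\le C\bar\mu^j,\qquad\Mbf(\Sigma)\le C(\bar\mu/\lambda)^j .
\end{equation}

\emph{The smooth splitting} is used in (iii). Take a smooth, nonnegative, lattice-periodic partition of unity subordinate to the tiles. Let $\chi_{j,c}$ be the sum of its members of colour $c$, dilated by $\ell_j$. Put $V_w=R^{-1}\chi_{j,c}U_{w'}$. Then $U_w=[u_w]$, where
\[
\|u_w\|_\infty\le(RL^m)^{-j}\|u\|_\infty,\qquad
\|\nabla_yu_w\|_\infty\le\frac{L}{RL^m}\Big(\|\nabla_yu_{w'}\|_\infty+\frac{C}{\ell_j}\|u_{w'}\|_\infty\Big).
\]
The last expression is at most $(\mu/n)\|\nabla_yu_{w'}\|_\infty+C\mu^j$, so $\|\nabla_yu_w\|_\infty\le C\mu^j$. The boundary of $[v]$ is horizontal and involves only $\nabla_yv$. Hence the density of $\partial\Sigma$ satisfies
\begin{equation}\label{eq:smooth}
\|\partial\Sigma\|_\infty\le C\mu^j .
\end{equation}

\emph{Step 3: the vector field.} Let $I_\emptyset=[0,1]$. Divide $I_{w'}$ into $3RN$ equal closed intervals. Assign three consecutive ones, $J_w^-$, $I_w$ and $J_w^+$, to each child $w$, following the order of the letters. At level $j$ these intervals have length $\tau_j=(3RN)^{-j}$. The set
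\[
\Ccal:=\bigcap_j\bigcup_{|w|=j}I_w
\]
is closed and null, and its complement in $[0,1]$ is the union of the intervals $J_w^\pm$.

On $J_w^-$, let $b$ generate the isotopy $F_w^h$, with $h$ increasing linearly from $0$ to $1$. On $J_w^+$, let it generate the same isotopy with $h$ decreasing from $1$ to $0$. Put $b_t=0$ for $t\in\Ccal$. For $t\in J_w^\pm$ with $|w|=j$,
\begin{equation}\label{eq:bsize}
\|b_t\|_\infty\le C\ell_j/\tau_j,\qquad\|Db_t\|_\infty\le C/\tau_j,\qquad\|b_t\|_{C^\alpha}\le C(3RN\lambda^{\alpha-1})^j .
\end{equation}
By \eqref{eq:par}, the last quantity tends to zero. Since $b$ is smooth for $t\notin\Ccal$, it follows that $b\in C([0,1];C^\alpha)$. By \eqref{eq:nest}, it has compact support.

For the cubical splitting, $w$ uses at most $P^j$ cells, and $P\le\lambda^k$ when $\sigma=0$. In that case
\[
\|Db_t\|_{L^p}^p\le C\tau_j^{-p}P^j\lambda^{-dj}\le C\lambda^{j((1-\alpha)p+k-d)},
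\]
which gives the Sobolev bound in (i).

\emph{Step 4: the flow.} For $|w|=j$ and $1\le i\le j$, consider
\[
H=F_w^h\circ F_{w|(j-1)}\circ\dots\circ F_{w|i}.
\]
We claim that at every point
\begin{equation}\label{eq:key}
DH=BA^l,\qquad\text{where }0\le l\le j-i\text{ and }|B|+|B^{-1}|\le C .
\end{equation}
Indeed, follow a point through the composition. As long as it lies in the interior of an active doubled tile, each factor other than the last has derivative $A$. If this first fails at the factor $F_{w|a}$, the point is sent outside $O_{w|a}$. By \eqref{eq:nest}, all later factors are then the identity near it. So only one factor has a derivative other than $A$ or the identity, and \eqref{eq:key} follows. Thus the uncontrolled part of the building block is paid for only once.

Let $b^j$ be equal to $b$ on the intervals $J^\pm_w$ with $|w|\le j$ and to zero elsewhere. Let $X_t^j$ be its flow from time $0$. This is a composition of the type above, with $i=1$ and at most $j$ factors, and $X^j_1=\id$. Write its inverse as $G^j_t=(Y^j_t,Z^j_t)\in\R^m\times\R^e$. By \eqref{eq:key},
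\[
|D_yX_t^j|\le C,\qquad|D_zX_t^j|\le CE^j,\qquad|DY^j_t|\le CL^j,\qquad|DZ^j_t|\le C .
\]
The maps $F^h_w$ of level $j$ move points by at most $C\ell_j$. Hence
\[
\|X_t^j-X_t^{j-1}\|_\infty\le C\lambda^{-j},\qquad\|G_t^j-G_t^{j-1}\|_\infty\le CL^j\lambda^{-j}=Cn^{-j}.
\]
So $X^j$ and $G^j$ converge uniformly to mutually inverse homeomorphisms $X_t$ and $G_t=(Y_t,Z_t)$. In the incompressible case these preserve measure. Since $b^j\to b$ uniformly, $\Phi^s_t:=X_t\circ G_s$ is a flow of $b$, and $\Phi^0_1=\id$.

The map $X_t$ is Lipschitz in $y$, and $Z_t$ is Lipschitz. For every $j$ we also have
\[
|X_t(y,z)-X_t(y,z')|\le C(E^j|z-z'|+\lambda^{-j}),\qquad|Y_t(x)-Y_t(x')|\le C(L^j|x-x'|+n^{-j}).
\]
Choose $j$ so that $|z-z'|\approx(\lambda E)^{-j}$ in the first estimate, and so that $|x-x'|\approx\lambda^{-j}$ in the second. By the first two inequalities in \eqref{eq:par}, $X_t$ is $\gamma$-H\"older in $z$ and $Y_t$ is $\gamma$-H\"older. Therefore, for $|x-x'|\le1$,
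\[
|\Phi^s_t(x)-\Phi^s_t(x')|\le C|Y_s(x)-Y_s(x')|+C|Z_s(x)-Z_s(x')|^\gamma\le C|x-x'|^\gamma .
\]
Thus $\Phi$ is a $C^\gamma$ flow.

\emph{Step 5: the currents.} Let $\Sigma_w$ be the sum of the currents $V_v$ over the siblings $v$ that precede $w$. Put $Q_\emptyset=0$ and $Q_w=(F_w)_*(Q_{w'}+\Sigma_w)$. For $t\notin\Ccal$ we define $T_t=\partial W_t$, where
\[
W_t:=\begin{cases}(F_w^h)_*(Q_{w'}+\Sigma_w)&\text{if }t\in J_w^-,\\ (F_w^h)_*(Q_{w'}+\Sigma_w+V_w)&\text{if }t\in J_w^+,\end{cases}
\]
and $h=h(t)$ is as in Step 3. These definitions agree at common endpoints. At the left endpoint of $I_w$ they give $Q_w$, and at the right endpoint they give $Q_w+U_w$. In particular $T_0=0$ and $T_1=\partial U$.

Unwinding the recursion, we find for $t\in J_w^\pm$ with $|w|=j$ that
\begin{equation}\label{eq:sum}
W_t=\sum_{i=1}^j(H_i)_*\Sigma^i,\qquad H_i=F_w^h\circ F_{w|(j-1)}\circ\dots\circ F_{w|i},
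\end{equation}
where $\Sigma^i$ is a partial sum of level $i$. The currents $\Sigma^i$ and $\partial\Sigma^i$ are horizontal. By \eqref{eq:key}, $DH_i$ is uniformly bounded on horizontal vectors. So $(H_i)_*$ multiplies their masses by at most $C$, and in the incompressible case the same holds for the sup norms of their densities.

For the cubical splitting, \eqref{eq:cub} now gives
\[
\Mbf(T_t*\rho_\eps)\le C\sum_{i\ge1}\min\big\{\bar\mu^i,\ \eps^{-1}(\bar\mu/\lambda)^i\big\}\le C\eps^{-\sigma},
\]
because $\bar\mu<\lambda^\sigma$ and $\sigma<1$. For the smooth splitting, \eqref{eq:smooth} gives $\|T_t\|_\infty\le C\sum_i\mu^i\le C$. In both cases $\sup_{t\notin\Ccal}\|T_t\|_\sigma<\infty$.

\emph{Step 6: the equation.} On each $J_w^\pm$, the current $T_t$ is pushed forward by the smooth flow of $b$, so \eqref{eq:weak} holds there. Let $t_0<t_1$ lie outside $\Ccal$. Let $j$ be so large that neither lies in $\Ccal_j:=\bigcup_{|w|=j}I_w$. Across $I_w$ the current changes by $\partial U_w$, and so
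\[
\langle T_{t_1}-T_{t_0},\omega\rangle=\int_{[t_0,t_1]\setminus\Ccal_j}\langle T_t,i_{b_t}d\omega\rangle\,\dd t+\sum_{|w|=j,\ I_w\subset[t_0,t_1]}\langle U_w,d\omega\rangle .
\]
By \eqref{eq:error}, the sum is $O(L^{-mj})$. By Lemma \ref{lem:pair}, the integrand is bounded, and $\Ccal_j$ has measure $3^{-j}$. Letting $j\to\infty$ gives \eqref{eq:weak} for $t_0,t_1\notin\Ccal$.

It follows that $T_t$ extends weakly$^*$ continuously to $[0,1]$, and that the extension is a boundaryless solution in $\Nrm_k^\sigma$. For the cubical splitting, $T_t$ is integral when $t\notin\Ccal$. If $\sigma=0$, it is integral for every $t$ by the closure theorem \cite[4.2.16]{F}. This proves everything except the continuity in (iii).

\emph{Step 7: continuity.} Consider the smooth splitting. Let $|w|=j$ and $t\in I_w\setminus\Ccal$. We compare $T_t$ with $\partial Q_w$ by means of \eqref{eq:sum}. The terms of level $i>j$ contribute at most $C\mu^j$ to the sup norm.

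A term of level $i\le j$ is obtained from the corresponding term of $\partial Q_w$ by applying maps of levels greater than $j$. These maps preserve $O_w$ and are the identity outside it. By \eqref{eq:key}, they enlarge horizontal vectors by at most a factor $C$. By \eqref{eq:nest}, the map $F_w\circ\dots\circ F_{w|i}$ has derivative $A^{j-i+1}$ on the preimage of $O_w$. So on $O_w$ the term of $\partial Q_w$ is horizontal and has size at most $CL^{-k(j-i)}\mu^i$. Altogether,
\[
\|T_t-\partial Q_w\|_\infty\le C\mu^j+C\sum_{i\le j}L^{-k(j-i)}\mu^i .
\]
This tends to zero as $j\to\infty$, because $k\ge1$ and $\mu<1$. Every point of $\Ccal$ lies in the interior of some $I_w$ of each level, and $T$ is smooth for $t\notin\Ccal$. Hence the density of $T$ extends continuously to $[0,1]\times\R^d$. \qed

\subsection{Consequences}

\begin{corollary}\label{cor:main}
Let $0<\alpha<1$.
\begin{enumerate}[(i)]
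\item For $1\le k\le d-2$ there is a compactly supported divergence-free field $b\in C([0,1];C^\alpha)$ with the following properties. Exactly one trajectory passes through each point of $[0,1]\times\R^d$. Every signed solution of the continuity equation with bounded total variation is the image of its datum under the flow. Nevertheless, \eqref{GTE} has a continuous, compactly supported, boundaryless solution of dimension $k$ with $T_0=0$ and $T_1\ne0$.
\item For $1\le k\le d-1$ there is a field $b\in C([0,1];C^\alpha)$ for which normal solutions of every dimension $j<k$ are unique, while integral solutions of dimension $k$ are not.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\gamma$ slightly larger than $1-\alpha$. Since $m\ge2$ and $e\ge1$, conditions \eqref{eq:below1} and \eqref{eq:below2} hold with $\sigma=0$, and Theorem \ref{thm:non}(iii) applies. Since $\alpha>1-\gamma$, Theorem \ref{thm:uniq} applies to $0$-currents, starting from any time and in either time direction. This gives the claim on signed measures. Applied to $\delta_{x(t)}$, where $x(t)$ is a trajectory, it gives the uniqueness of trajectories.

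For (ii), choose $\gamma\in(0,1)$ with $k(1-\gamma)<\alpha<(k+1)(1-\gamma)$, and combine Theorems \ref{thm:uniq} and \ref{thm:non}(i).
\end{proof}

\begin{remark}
For $\sigma=0$ the examples can be made autonomous by adding one dimension. Extend $b$ by zero for $t\notin[0,1]$. At level $j$ we have $\|\partial_tb\|_\infty\le C\ell_j\tau_j^{-2}$, and $\ell_j\tau_j^{-1-\alpha}\le C$ by \eqref{eq:par}. Together with \eqref{eq:bsize}, this shows that $(1,b)$ is an autonomous $C^\alpha$ field on $\R^{1+d}$. Its flow $(s,x)\mapsto(s+t,\Phi^s_{s+t}(x))$ is $\gamma$-H\"older. The currents $T_t$, placed in the hyperplanes $\{t\}\times\R^d$, form a nonzero normal solution with zero datum.
\end{remark}

\end{document}
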